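\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\sph{\mathbb{S}^{d-1}}
\def\ball{\mathbb{B}^d}
\def\la{\langle}
\def\ra{\rangle}
\def\CH{\mathcal{H}}
\def\CV{\mathcal{V}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Sobolev orthogonal polynomials via concentric balls]
{Weighted Sobolev orthogonal polynomials via concentric balls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For $W_\mu(x)=(1-\|x\|^2)^\mu$, $\mu>-1$, and $\lambda>0$, P\'erez, Pi\~nar and Xu
found a mutually orthogonal basis of polynomials for the inner product
$$
 \la f,g\ra = b_\mu\int_{\ball}\big[f(x)g(x)+\lambda\nabla f(x)\cdot\nabla g(x)\big]W_\mu(x)\,dx .
$$
A short proof of their theorem is given by applying the divergence theorem once, on a
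ball of variable radius, before the weight is introduced. The recursive formula for the
basis and its norms is also obtained, for all $\mu>-1$, from a single identity for the
Jacobi polynomials.
\end{abstract}

\maketitle

\section{Introduction}

On the unit ball $\ball$ of $\mathbb{R}^d$, the classical inner product is
$$
 \la f,g\ra_\mu:=b_\mu\int_{\ball}f(x)g(x)W_\mu(x)\,dx,\qquad W_\mu(x):=(1-\|x\|^2)^\mu,\quad \mu>-1,
$$
with $b_\mu$ chosen to make $\la 1,1\ra_\mu=1$. It has an orthogonal basis in which each
element is a spherical harmonic times a Jacobi polynomial in $2\|x\|^2-1$; see
\cite[Proposition 5.2.1]{DX}.

This paper is concerned with the Sobolev inner product
\begin{equation}\label{eq:main-ip}
 \la f,g\ra_{\mu,\lambda}:=b_\mu\int_{\ball}\big[f(x)g(x)+\lambda\nabla f(x)\cdot\nabla g(x)\big]W_\mu(x)\,dx,
 \qquad \lambda>0.
\end{equation}
The main theorem of P\'erez, Pi\~nar and Xu \cite[Theorem 5.2]{PPX} states that
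\eqref{eq:main-ip} has a basis of the same shape. The Jacobi polynomials are replaced by
polynomials $q_j$ that are orthogonal for an inner product of one variable defined by a
$2\times2$ matrix. The proof in \cite{PPX} expands $\nabla f\cdot\nabla g$ into four terms and
integrates them one at a time. It relies on a lemma about gradients of spherical harmonics,
which is derived from the spherical gradient, the eigenvalues of the Laplace--Beltrami
operator and Green's formula on the sphere. The recursion for $q_j$ is then found from
contiguous relations of the Jacobi polynomials, a term by term evaluation of Sobolev norms
and a continued fraction.

We give a proof that needs none of these tools. The starting point is that three of the four
entries of the matrix add up to an exact derivative, and that the function being
differentiated is the flux of a vector field through the sphere of radius $r$. One
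application of the divergence theorem on the ball $\|x\|\le r$ therefore gives the
orthogonality, the inner product of one variable and the norms together. The same exact
derivative shows that, for suitably normalized Jacobi polynomials, the gradient part of the
Gram matrix depends only on the smaller of the two indices. This gives $q_j$ by a telescoping
sum. The argument works for every $\mu>-1$, whereas the connection formula
\cite[Proposition 4.2]{PPX} is proved for positive exponents of the weight.

The closest earlier arguments concern the unweighted gradient. Xu \cite{Xu08}, and recently
Pi\~nar \cite{Pi}, apply Green's identity on the whole ball. With a weight, that identity
contains the boundary value of $W_\mu$ and an integral involving $\nabla W_\mu$, and both
diverge if $\mu<0$. Here the weight enters only after the divergence theorem has been used,
so the difficulty does not arise. Inner products with the weighted gradient term of
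\eqref{eq:main-ip} but a different term of order zero are studied in \cite{Fi,MPPR}. Two of our
ingredients are borrowed. The pointwise identity \eqref{eq:picone} is a bilinear form of the
classical identity of Jacobi and Picone. The telescoping sum in
Proposition~\ref{prop:recursion} is the device that Iserles, Koch, N{\o}rsett and Sanz-Serna
\cite{IKNS} introduced for coherent pairs; see also \cite[Section 5]{MX}.

Section 2 lists the textbook facts that are used. Section 3 defines the polynomials $q_j$ and
derives their recursion. The main theorem is proved in Section 4; from Section 3, its proof
takes only Definition~\ref{defn:1d} and its restatement \eqref{eq:E}. Numbered references to
\cite{PPX} are to the arXiv version.

\section{Spherical harmonics and Jacobi polynomials}

We take $d\ge2$ and write $\Pi_n^d$ for the space of real polynomials of degree at most $n$ in
$d$ variables.

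\subsection{Spherical harmonics}
Let $\CH_m^d$ be the space of harmonic polynomials that are homogeneous of degree $m$, and let
$a_m^d$ be its dimension. Each $Y\in\CH_m^d$ satisfies Euler's identity $x\cdot\nabla Y=mY$. Let
$d\sigma$ be the surface measure on $\sph$ and $\omega_d$ its total mass, and put
$$
 \la Y,Z\ra_{\sph}:=\frac1{\omega_d}\int_{\sph}Y(\xi)Z(\xi)\,d\sigma(\xi).
$$
We use two facts from \cite[Section 1.1]{DaX}: the spaces $\CH_m^d$ are mutually orthogonal for
$\la\cdot,\cdot\ra_{\sph}$, and
\begin{equation}\label{eq:dim}
 \sum_{0\le j\le n/2}a_{n-2j}^d=\dim\Pi_n^d-\dim\Pi_{n-1}^d .
\end{equation}
By polar coordinates and the beta integral,
\begin{equation}\label{eq:b-omega}
 b_\mu\omega_d=\frac{2\,\Gamma(\mu+1+\frac d2)}{\Gamma(\mu+1)\Gamma(\frac d2)} .
\end{equation}

\subsection{Jacobi polynomials}
These are needed only for the recursion. For $\mu>-1$ and $\beta\ge0$, the polynomials
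$P_j=P_j^{(\mu,\beta)}$ are orthogonal on $[-1,1]$ for the weight
$w_{\mu,\beta}(t):=(1-t)^\mu(1+t)^\beta$. By \cite[(4.1.1), (4.21.7), (4.3.3)]{Sz},
\begin{gather}
 P_j(1)=\frac{\Gamma(j+\mu+1)}{j!\,\Gamma(\mu+1)},\qquad
 P_j'(1)=\frac{j(j+\mu+\beta+1)}{2(\mu+1)}P_j(1),\label{eq:at1}\\
 h_j:=\int_{-1}^1P_j^2\,w_{\mu,\beta}\,dt
 =\frac{2^{\mu+\beta+1}}{2j+\mu+\beta+1}\,
  \frac{\Gamma(j+\mu+1)\Gamma(j+\beta+1)}{j!\,\Gamma(j+\mu+\beta+1)}.\label{eq:hj}
\end{gather}

\section{The Sobolev polynomials of one variable}

Fix $\lambda>0$, $\mu>-1$ and a real number $m\ge0$. Put $\beta:=m+\frac{d-2}2$ and
$w:=w_{\mu,\beta}$. On the ball, $m$ will be the degree of a spherical harmonic. The following
inner product is that of \cite[Definition 4.1]{PPX}.

\begin{defn}\label{defn:1d}
For polynomials $u$ and $v$ of one variable, let
$$
 (u,v)_{\mu,\beta}:=\int_{-1}^1uv\,w\,dt+2\lambda\int_{-1}^1(u,u')
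 \begin{pmatrix}2m\beta&2m(1+t)\\ 2m(1+t)&4(1+t)^2\end{pmatrix}
 \begin{pmatrix}v\\ v'\end{pmatrix}w_{\mu,\beta-1}\,dt .
$$
Let $q_j=q_j^{(\mu,\beta)}$ be the orthogonal polynomial of degree $j$ for
$(\cdot,\cdot)_{\mu,\beta}$ whose leading coefficient is that of $P_j^{(\mu,\beta)}$.
\end{defn}

Since $0\le m\le2\beta$, the matrix is positive semidefinite, so this is an inner product and
$q_j$ is well defined. Collecting the entries that contain $m$, we can write
\begin{equation}\label{eq:E}
\begin{split}
 (u,v)_{\mu,\beta}&=\int_{-1}^1uv\,w\,dt+4\lambda E(u,v),\\
 E(u,v)&:=\int_{-1}^1\Big[m\big((1+t)^\beta uv\big)'+2(1+t)^{\beta+1}u'v'\Big](1-t)^\mu\,dt .
\end{split}
\end{equation}

The rest of this section computes $q_j$. Let $Nv:=2(1+t)v'+mv$; on the ball, $N$ is the radial
part of $x\cdot\nabla$. The next lemma says that, when paired with a Jacobi polynomial, $v$ enters
$E$ only through its normal derivative $Nv(1)$.

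\begin{lem}\label{lem:normal}
If $\deg v\le j$, then
$$
 E(P_j,v)=\gamma_j\,Nv(1),\qquad
 \gamma_j:=\frac{(2j+\mu+\beta+1)h_j}{2P_j(1)}
 =2^{\mu+\beta}\,\frac{\Gamma(\mu+1)\Gamma(j+\beta+1)}{\Gamma(j+\mu+\beta+1)} .
$$
\end{lem}

\begin{proof}
Assume first that $\beta>0$, and let $\Phi(u):=\int_{-1}^1\big((1+t)^\beta u\big)'(1-t)^\mu dt$.
Integration by parts and the product rule give, respectively,
\begin{equation}\label{eq:Phi}
 \Phi\big((1-t)u\big)=\mu\int_{-1}^1u\,w\,dt,\qquad
 \Phi\big((1+t)u\big)=\int_{-1}^1\big[(1+t)u'+(\beta+1)u\big]w\,dt .
\end{equation}
The product rule also gives
$$
 E(P_j,v)=\Phi(P_j\,Nv)-2\int_{-1}^1P_j\big[(1+t)v''+(\beta+1)v'\big]w\,dt,
$$
and the last integral is zero because the bracket has degree less than $j$. Write
$Nv=cP_j+(1-t)u$, where $c=Nv(1)/P_j(1)$ and $\deg u<j$. By the first identity in
\eqref{eq:Phi}, $\Phi((1-t)uP_j)=0$, so that $E(P_j,v)=c\,\Phi(P_j^2)$. Since $(1+t)P_j'-jP_j$ has
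degree less than $j$, adding the two identities in \eqref{eq:Phi} for $u=P_j^2$ yields
$2\Phi(P_j^2)=(2j+\mu+\beta+1)h_j$, as required. The closed form of $\gamma_j$ follows from
\eqref{eq:at1} and \eqref{eq:hj}.

If $\beta=0$, then $m=0$. No relation between $m$ and $\beta$ was used above, so we may keep $m=0$
and let $\beta\to0+$.
\end{proof}

We normalize the Jacobi polynomials as $p_j:=P_j/\gamma_j$ and put
$$
 \kappa_j:=\int_{-1}^1p_j^2\,w\,dt=\frac{2p_j(1)}{2j+\mu+\beta+1},\qquad
 \eta_j:=Np_j(1)=\Big(m+\frac{2j(j+\mu+\beta+1)}{\mu+1}\Big)p_j(1),
$$
with $p_{-1}:=0$ and $\eta_{-1}:=0$. As $E$ is symmetric, Lemma~\ref{lem:normal} becomes
\begin{equation}\label{eq:min}
 E(p_i,p_k)=\eta_{\min\{i,k\}} .
\end{equation}

\begin{prop}\label{prop:recursion}
Define $\rho_j=\rho_j(\lambda)$ by $\rho_0=1$ and
\begin{equation}\label{eq:rho}
 \kappa_j(\rho_{j+1}-\rho_j)=4\lambda\sum_{i=0}^j(\eta_i-\eta_{i-1})\rho_i,\qquad j\ge0 .
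\end{equation}
Then, for all $j\ge0$, we have $\rho_j>0$ and
\begin{equation}\label{eq:qj}
 q_j=\frac{\gamma_j}{\rho_j}\sum_{i=0}^j\rho_i\,(p_i-p_{i-1}),\qquad
 (q_j,q_j)_{\mu,\beta}=\frac{\rho_{j+1}}{\rho_j}\,h_j .
\end{equation}
\end{prop}

\begin{proof}
Let
$$
 Q_j:=\sum_{i=0}^j\rho_i(p_i-p_{i-1})=\rho_jp_j-\sum_{i=0}^{j-1}(\rho_{i+1}-\rho_i)p_i ,
$$
and let $k\le j$. By the first expression, \eqref{eq:min} and \eqref{eq:rho}, we have
$4\lambda E(Q_j,p_k)=\kappa_k(\rho_{k+1}-\rho_k)$. By the second, $\int_{-1}^1Q_jp_kw\,dt$ equals
$-\kappa_k(\rho_{k+1}-\rho_k)$ if $k<j$, and $\kappa_j\rho_j$ if $k=j$. Hence
$(Q_j,p_k)_{\mu,\beta}=\kappa_j\rho_{j+1}\delta_{j,k}$ and
$(Q_j,Q_j)_{\mu,\beta}=\kappa_j\rho_j\rho_{j+1}$. In particular, $\rho_j>0$ implies $\rho_{j+1}>0$.
Comparing leading coefficients gives $q_j=\gamma_jQ_j/\rho_j$, and the norm follows from
$\gamma_j^2\kappa_j=h_j$.
\end{proof}

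The formulas of \cite[Section 4]{PPX} are differenced forms of these. Taking differences in
\eqref{eq:rho} gives $\rho_1=1+2\lambda m(\mu+\beta+1)$ and the three-term relation
\begin{equation}\label{eq:3term}
 \rho_{j+1}=(1+\alpha_j+\lambda\tau_j)\rho_j-\alpha_j\rho_{j-1},\qquad j\ge1,
\end{equation}
where, since $p_j(1)/p_{j-1}(1)=(j+\mu)(j+\mu+\beta)/(j(j+\beta))$,
\begin{align*}
 \alpha_j&:=\frac{\kappa_{j-1}}{\kappa_j}
   =\frac{j(j+\beta)(2j+\mu+\beta+1)}{(j+\mu)(j+\mu+\beta)(2j+\mu+\beta-1)},\\
 \tau_j&:=\frac{4(\eta_j-\eta_{j-1})}{\kappa_j}
   =\frac{2(2j+\mu+\beta)(2j+\mu+\beta+1)\big[m\mu+2j(j+\mu+\beta)\big]}{(j+\mu)(j+\mu+\beta)} .
\end{align*}
Likewise, $Q_j-Q_{j-1}=\rho_j(p_j-p_{j-1})$ reads, for $j\ge1$,
\begin{equation}\label{eq:connect}
 (j+\mu+\beta)\,q_j-(j+\beta)\frac{\rho_{j-1}}{\rho_j}\,q_{j-1}=(j+\mu+\beta)P_j-(j+\beta)P_{j-1}.
\end{equation}
The right hand side equals $(2j+\mu+\beta)P_j^{(\mu-1,\beta)}$ by \cite[(22.7.18)]{AS}, so
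\eqref{eq:connect} is the connection formula of \cite[Proposition 4.2]{PPX}, with their $\mu+1$
written as $\mu$. When comparing constants, note that the values of $d_0$ and $C_j$ printed in
\cite[Proposition 4.3]{PPX} correspond to $\lambda/2$ in place of $\lambda$. For instance,
Definition~\ref{defn:1d} gives directly $(1,1)_{\mu,\beta}=[1+2\lambda m(\mu+\beta+1)]h_0$.

\section{The orthogonal basis on the unit ball}

Let $\CV_n^d(\mu,\lambda)$ be the orthogonal complement of $\Pi_{n-1}^d$ in $\Pi_n^d$ for the inner
product \eqref{eq:main-ip}. Throughout this section $t=2\|x\|^2-1$, and a prime denotes the
derivative in $t$.

\begin{lem}\label{lem:reduction}
Let $Y\in\CH_m^d$, $Z\in\CH_l^d$ and $\beta=m+\frac{d-2}2$. If $f=u(t)Y(x)$ and $g=v(t)Z(x)$, where
$u$ and $v$ are polynomials, then
$$
 \la f,g\ra_{\mu,\lambda}=\frac{b_\mu\omega_d}{2^{\mu+\beta+2}}\,\la Y,Z\ra_{\sph}\,(u,v)_{\mu,\beta}.
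$$
\end{lem}

\begin{proof}
Since $\Delta Z=0$, $\nabla v=4v'x$ and $x\cdot\nabla f=[2(1+t)u'+mu]Y$, we have
\begin{equation}\label{eq:picone}
\begin{split}
 \nabla f\cdot\nabla g&=\dive(vf\,\nabla Z)+\nabla v\cdot(Z\nabla f-f\nabla Z)\\
 &=\dive(uv\,Y\nabla Z)+\big[8(1+t)u'v'+4(m-l)uv'\big]YZ .
\end{split}
\end{equation}
Let $I(s)$ be the integral of $fg+\lambda\nabla f\cdot\nabla g$ over the ball $\|x\|\le r$, where
$s=2r^2-1$. By the divergence theorem, the first term of \eqref{eq:picone} integrates to the
integral of $(l/r)\,uv\,YZ$ over the sphere $\|x\|=r$. Every integrand is now a radial function
times $YZ$. Thus $I(s)$ is a multiple of $\la Y,Z\ra_{\sph}$, and we may assume $l=m$. As
$r^{2m+d-2}=2^{-\beta}(1+s)^\beta$ and $r\,dr=ds/4$, polar coordinates give
$$
 I(s)=\frac{\omega_d\la Y,Z\ra_{\sph}}{2^{\beta+2}}
 \Big[4\lambda m(1+s)^\beta u(s)v(s)+\int_{-1}^s\big(uv+8\lambda(1+t)u'v'\big)(1+t)^\beta dt\Big].
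$$
The weight $W_\mu=2^{-\mu}(1-t)^\mu$ is constant on each sphere, so
$\la f,g\ra_{\mu,\lambda}=b_\mu2^{-\mu}\int_{-1}^1I'(t)(1-t)^\mu dt$. By \eqref{eq:E}, this is the
stated formula.
\end{proof}

We arrive at the theorem of P\'erez, Pi\~nar and Xu.

\begin{thm}\label{thm:main}
Let $\mu>-1$ and $\lambda>0$. For each $m$, let $\{Y_\nu^m:1\le\nu\le a_m^d\}$ be an orthonormal
basis of $\CH_m^d$. With $\beta_j:=n-2j+\frac{d-2}2$, the polynomials
$$
 R_{j,\nu}^n(x):=q_j^{(\mu,\beta_j)}(2\|x\|^2-1)\,Y_\nu^{n-2j}(x),
 \qquad 0\le j\le \tfrac n2,\quad 1\le\nu\le a_{n-2j}^d,
$$
form a mutually orthogonal basis of $\CV_n^d(\mu,\lambda)$, and
\begin{equation}\label{eq:norm}
 \la R_{j,\nu}^n,R_{j,\nu}^n\ra_{\mu,\lambda}
 =\frac{\Gamma(\mu+1+\frac d2)}{2^{\mu+\beta_j+1}\,\Gamma(\mu+1)\Gamma(\frac d2)}
  \big(q_j^{(\mu,\beta_j)},q_j^{(\mu,\beta_j)}\big)_{\mu,\beta_j}.
\end{equation}
\end{thm}

\begin{proof}
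Take two distinct members of the family, of any degrees. Either their harmonic factors are
orthogonal, or these factors coincide and the radial factors are orthogonal for the same
$(\cdot,\cdot)_{\mu,\beta}$. In both cases they are orthogonal by Lemma~\ref{lem:reduction}, which
with \eqref{eq:b-omega} also gives \eqref{eq:norm}. Since $R_{j,\nu}^n$ has degree $n$,
\eqref{eq:dim} shows that, for every $n$, the members of degree at most $n$ form an orthogonal
basis of $\Pi_n^d$. Hence those of degree $n$ form a basis of $\CV_n^d(\mu,\lambda)$.
\end{proof}

The power of $2$ in \eqref{eq:norm} is printed as $2^{\mu+\beta_j}$ in \cite{PPX}. The case $n=0$,
in which the left hand side is $1$, confirms the value above. The two proofs just given also
apply to $d=1$, where the sphere consists of two points and $m\in\{0,1\}$. They use only that the
weight is radial, so $W_\mu$ may be replaced by any positive integrable radial weight, with the
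matching change of the factor $(1-t)^\mu$ in \eqref{eq:E} and of the constant.

Finally, Proposition~\ref{prop:recursion} expresses the Sobolev basis through the classical one,
$P_{j,\nu}^n(x):=P_j^{(\mu,\beta_j)}(2\|x\|^2-1)Y_\nu^{n-2j}(x)$.

\begin{cor}
Let $\mu>-1$, $\lambda>0$ and $0\le j\le n/2$, and let $\gamma_i$ and $\rho_i$ be the numbers of
Section 3 for $m=n-2j$. Then
\begin{gather*}
 R_{j,\nu}^n=P_{j,\nu}^n-\frac{\gamma_j}{\rho_j}\sum_{i=0}^{j-1}
   \frac{\rho_{i+1}-\rho_i}{\gamma_i}\,P_{i,\nu}^{n-2j+2i},\\
 \la R_{j,\nu}^n,R_{j,\nu}^n\ra_{\mu,\lambda}=\frac{\rho_{j+1}}{\rho_j}\,\la P_{j,\nu}^n,P_{j,\nu}^n\ra_\mu .
\end{gather*}
\end{cor}

\begin{proof}
For the first formula, multiply $q_j=\gamma_jQ_j/\rho_j$ by $Y_\nu^{n-2j}$. For the second, use
\eqref{eq:qj} and Lemma~\ref{lem:reduction}, which remains valid for $\lambda=0$.
\end{proof}

\end{document}
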